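# A direct proof of the Cox–Hutzenthaler–Jentzen local Lipschitz estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Hutzenthaler and Jentzen proved an explicit $L^p$ bound for the distance between two solutions of a stochastic differential equation whose coefficients need not be globally monotone. We give a one-page proof, with the same constant and the full range of exponents. The distance, multiplied by an explicit weight and divided by a root of one exponential local martingale, is nonincreasing along almost every path. No exponential moment estimate is needed. We also recover their general and uniform-in-time versions of the bound.

## 1. Introduction

### 1.1. The theorem

Let $O\subseteq\mathbb R^d$ be open, and let $\mu:O\to\mathbb R^d$ and $\sigma:O\to\mathbb R^{d\times m}$ be continuous. Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. For $x\in O$, let $X^x$ be a continuous adapted $O$-valued solution of
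$$dX^x_t=\mu(X^x_t)\,dt+\sigma(X^x_t)\,dW_t,\qquad X_0^x=x.$$
For $U\in C^2(O)$ put
$$LU=U'\mu+\tfrac12\operatorname{tr}(\sigma\sigma^*\operatorname{Hess}U),\qquad \Gamma U=U'\sigma .$$
The pair $Z=(X^x,X^y)$ solves an equation on $O^2$ with drift $\binom{\mu(x)}{\mu(y)}$ and diffusion matrix $\binom{\sigma(x)}{\sigma(y)}$. Let $\bar L,\bar\Gamma$ be the corresponding operators, so that for $V\in C^2(O^2)$
$$dV(Z_t)=\bar LV(Z_t)\,dt+\bar\Gamma V(Z_t)\,dW_t.$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\Omega)$. As in [1], $1/\infty=0$ and $\infty\cdot0=0$.

**Theorem 1** ([1, Theorem 1.1]). *Let $T\in(0,\infty)$ and $c,\alpha_0,\alpha_1,\beta_0,\beta_1\in[0,\infty)$. Let $V\in C^2(O^2)$, $U_0,U_1\in C^2(O)$ and $\overline U\in C(O)$ be nonnegative. Let $p,r,q_0,q_1\in(0,\infty]$ satisfy $\frac1p=\frac1r+\frac1{q_0}+\frac1{q_1}$. Assume:*

**(A)** *$\bar LV$ and $\bar\Gamma V$ vanish on $\{V=0\}$, and $|\bar\Gamma V|/V$ is bounded on $K^2\cap\{V>0\}$ for every compact $K\subseteq O$.*

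**(B)** *At every $(x,y)$ with $V(x,y)>0$,*
$$\frac{\bar LV}{V}+\frac{r-1}2\,\frac{|\bar\Gamma V|^2}{V^2}\le c+\frac{U_0(x)+U_0(y)}{2q_0Te^{\alpha_0T}}+\frac{\overline U(x)+\overline U(y)}{2q_1e^{\alpha_1T}},\tag{1}$$
*and at the points $x$ and $y$,*
$$LU_i+\tfrac12|\Gamma U_i|^2+\mathbf 1_{\{i=1\}}\overline U\le\alpha_iU_i+\beta_i\qquad(i=0,1).\tag{2}$$

*Then for all $x,y\in O$,*
$$\|V(X_T^x,X_T^y)\|_p\le V(x,y)\exp\Big(cT+\sum_{i=0}^1\frac{2\beta_iT+U_i(x)+U_i(y)}{2q_i}\Big).\tag{3}$$

For $V(x,y)=|x-y|^2$, this is local Lipschitz continuity in the initial value. Remark 4 comments on the quantifier in (B).

### 1.2. Known proofs

The proof in [1] builds on Li [2] and Zhang [3]. It has four stages.

1. It represents $V(Z_T)$ as an exponential. The zeros of $V$ are handled by truncation and stopping (Lemma 2.8, Corollary 2.9, Lemma 2.10, Proposition 2.12).
2. Hölder's inequality reduces (3) to an exponential moment of a time integral along $Z$ (Proposition 2.17).
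3. Further applications of Hölder's inequality separate the two solutions and the two Lyapunov functions. Jensen's inequality in time then reduces the integral of $U_0$ to its values at fixed times (Lemmas 2.22 and 2.23).
4. The resulting exponential moments are bounded by a separate Lyapunov argument (Lemmas 2.1 and 2.2, Proposition 2.3, Corollary 2.4).

The most streamlined route I know of is that of Hudde, Hutzenthaler and Mazzonetto. For $r\ge1$, their stochastic Gronwall inequality [4, Theorem 2.4] replaces stages 1 and 2. Its proof uses the regularization $(\varepsilon+V)^r$, stopping, Fatou's lemma and Hölder's inequality. Stages 3 and 4 remain; see [4, Corollary 3.3 and Lemma 3.8] and [5, Section 2.4]. Their inequality also covers Hilbert spaces and inhomogeneous terms, which we do not consider.

### 1.3. What is new

The new contribution is the proof, which bypasses the exponential moments altogether. It rests on two observations.

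* The right side of (1) can be absorbed into the distance by an explicit time-dependent weight. In this weight $U_0$ carries the factor $1-t/T$, whose derivative cancels the $U_0$ term in (1).
* The noise of the distance and the noise of the weight can be added before any expectation is taken. The relation between $p,r,q_0,q_1$ is exactly what the Cauchy–Schwarz inequality in $\mathbb R^m$ requires for this. It is the infinitesimal counterpart of Hölder's inequality.

Stages 2–4 are thereby replaced by pointwise algebra. Stage 1 becomes one use of Itô's formula, valid also at the zeros of $V$. There is no regularization, stopping or passage to a limit, and only one expectation is taken.

Besides Itô's formula, the proof of Theorem 1 uses one textbook fact:

> If $\eta$ is progressively measurable and $\int_0^T|\eta|^2dt<\infty$ a.s., then $\exp(\int_0^t\eta\,dW-\frac12\int_0^t|\eta|^2ds)$ is a positive local martingale. Hence it is a supermartingale with expectation at most $1$.

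Some ingredients have precedents. Stochastic integrating factors are classical and appear in [1, Lemma 2.8] and [4, Lemma 2.2]. The discount $e^{-\alpha t}$ is used in [1]. The factor $1-t/T$ occurs there in the final constants, as a result of averaging in time. Weighting a distance by a Lyapunov function is a familiar device in ergodic theory [6, 7].

Section 2 proves Theorem 1. Section 3 derives the more general Theorems 2.24 and 2.30 of [1].

## 2. The proof

If $s,s_1,\dots,s_n\in(0,\infty]$ and $1/s=\sum_j1/s_j$, the Cauchy–Schwarz inequality gives
$$s\,\Big|\sum_jv_j\Big|^2\le\sum_js_j|v_j|^2\qquad(v_j\in\mathbb R^m).\tag{4}$$
An index with $s_j=\infty$ either makes the right side infinite, or has $v_j=0$ and can be dropped.

**Lemma 2.** *Let $p,q,r\in(0,\infty]$ satisfy $\frac1p=\frac1r+\frac1q$. Let $Y\ge0$ and $\psi$ be real Itô processes on $[0,T]$ with deterministic initial values and*
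$$dY=Y(a\,dt+b\,dW),\qquad d\psi=g\,dt+\gamma\,dW,$$
*where $\int_0^T(|Ya|+|b|^2+|g|+|\gamma|^2)\,dt<\infty$ a.s. Suppose that*
$$\Big(a+\frac{r-1}2|b|^2\Big)+\Big(g+\frac q2|\gamma|^2\Big)\le0\quad\text{on }\{Y>0\}.\tag{5}$$
*Then $\|Y_Te^{\psi_T}\|_p\le Y_0e^{\psi_0}$.*

*Proof.* Put
$$\xi=(b+\gamma)\mathbf 1_{\{Y>0\}},\qquad M_t=\int_0^t\xi\,dW-\frac p2\int_0^t|\xi|^2ds .$$
If $p=\infty$, then $r=q=\infty$, so (5) forces $\xi=0$ and $M=0$.

Apply Itô's formula to $Ye^{\psi-M}$. Every term carries the factor $Y$, and on $\{Y>0\}$ the noise coefficient of $\psi-M$ is $-b$. The $dW$ terms therefore cancel, and
$$d\big(Ye^{\psi-M}\big)=Ye^{\psi-M}\Big(a+g+\frac p2|\xi|^2-\frac12|b|^2\Big)dt .$$
By (4), $p|\xi|^2\le r|b|^2+q|\gamma|^2$. So by (5) the drift is nonpositive, and almost surely
$$Y_te^{\psi_t}\le Y_0e^{\psi_0}e^{M_t}\qquad(0\le t\le T).\tag{6}$$
Finally, $\|e^{M_T}\|_p\le1$. For $p<\infty$ this is the textbook fact with $\eta=p\xi$, and for $p=\infty$ we have $M=0$. ∎

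*Proof of Theorem 1.* Fix $x,y\in O$ and let $Y=V(Z)$. Put $a=\bar LV(Z)/Y$ and $b=\bar\Gamma V(Z)/Y$ on $\{Y>0\}$, and let both be zero elsewhere. By (A), $dY=Y(a\,dt+b\,dW)$, and $b$ is bounded along each path. So is $Ya=\bar LV(Z)$, by continuity.

To construct $\psi$, set
$$w_0(t)=\Big(1-\frac tT\Big)e^{-\alpha_0t},\qquad w_1(t)=e^{-\alpha_1t},\qquad u_i(t,z)=w_i(t)U_i(z)+\beta_i\int_t^Tw_i(s)\,ds .$$
Since $0\le w_i\le1$, wherever (2) holds we have
$$\begin{aligned}\partial_tu_i+Lu_i+\tfrac12|\Gamma u_i|^2&=w_i'U_i+w_i\Big(LU_i+\frac{w_i}2|\Gamma U_i|^2-\beta_i\Big)\\&\le(w_i'+\alpha_iw_i)U_i-\mathbf 1_{\{i=1\}}w_i\overline U=-f_i,\end{aligned}\tag{7}$$
where $f_0=e^{-\alpha_0t}U_0/T$ and $f_1=e^{-\alpha_1t}\overline U$. Define
$$\psi_t=c\,(T-t)+\sum_{i=0}^1\frac{u_i(t,X_t^x)+u_i(t,X_t^y)}{2q_i},\qquad\frac1q=\frac1{q_0}+\frac1{q_1}.$$
Below, $\sum$ runs over these four terms, so each function is evaluated at $(t,X_t^x)$ and at $(t,X_t^y)$. By Itô's formula, $\psi$ has the continuous coefficients
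$$g=-c+\sum\frac{\partial_tu_i+Lu_i}{2q_i},\qquad\gamma=\sum\frac{\Gamma u_i}{2q_i}.$$
The four numbers $1/(2q_i)$ add up to $1/q$. Hence (4) and (7) give, on $\{Y>0\}$,
$$g+\frac q2|\gamma|^2\le-c+\sum\frac{\partial_tu_i+Lu_i+\frac12|\Gamma u_i|^2}{2q_i}\le-c-\sum\frac{f_i}{2q_i}.\tag{8}$$
On the same set, (1) and $e^{-\alpha_iT}\le e^{-\alpha_it}$ give
$$a+\frac{r-1}2|b|^2\le c+\sum\frac{f_i}{2q_i}.$$
Adding the two inequalities yields (5). Since $\psi_T\ge0$, Lemma 2 gives $\|Y_T\|_p\le V(x,y)e^{\psi_0}$. This implies (3), because $u_i(0,z)\le U_i(z)+\beta_iT$. ∎

**Remark 3 (a maximal bound).** Let $C$ be the right side of (3), and let $p<\infty$. Since $\psi\ge0$, (6) shows that $V(Z_t)\le Ce^{M_t}$ for all $t\le T$. The maximal inequality for the positive supermartingale $e^{pM}$ gives
$$\mathbb P\Big(\sup_{t\le T}V(Z_t)\ge\lambda\Big)\le(C/\lambda)^p\qquad(\lambda>0).$$
Integrating this bound yields $\|\sup_{t\le T}V(Z_t)\|_s\le(1-s/p)^{-1/s}C$ for $0<s<p$, under the hypotheses of Theorem 1 alone. Uniform bounds of this kind also follow from stochastic Gronwall inequalities [4, 8, 9] combined with exponential moment estimates.

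**Remark 4 (the quantifier in (B)).** In [1, Theorem 1.1], (2) is displayed in the variable $x$ and required "for all $x,y\in O$ with $V(x,y)\ne0$". We read this as applying at both points, as it explicitly does in [1, Theorem 2.24], from which that theorem is deduced. The distinction is immaterial when $\{V>0\}$ is symmetric.

In general both points are needed. Take
$$O=\mathbb R\setminus\{0\},\quad\sigma=0,\quad\mu=\mathbf 1_{(0,\infty)},\quad V(x,y)=e^y\mathbf 1_{\{x<0<y\}},\quad\overline U=2\mu,$$
with $p=q_1=1$, $r=q_0=\infty$, and $U_i,\alpha_i,\beta_i,c$ all zero. Then (A) and (1) hold, and (2) holds at $x$ whenever $V(x,y)>0$. But $V(Z_T)=e^TV(x,y)$, so (3) fails.

## 3. The general and uniform versions

Now let $\mu,\sigma$ be merely Borel. Fix $T\in(0,\infty)$ and two continuous adapted $O$-valued solutions $X^x,X^y$ on $[0,T]$, along which $|\mu|+|\sigma|^2$ is a.s. integrable in time. Let $R\subseteq O^2$ be the set of values of $Z=(X^x,X^y)$.

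Consider the following data, indexed by $i\in\{0,1\}$ and $l\in\{1,\dots,k\}$:

* a real function $c\in L^1[0,T]$, numbers $\alpha_{il},\beta_{il}\in\mathbb R$, and exponents $q_{il}\in(0,\infty]$;
* real functions $U_{il}\in C^2(O)$ and $\overline U_l\in C(O)$, with $U_{1l}\ge0$.

Suppose that for all $t\in[0,T]$, at both coordinates of every point of $R$,
$$LU_{il}+\tfrac12e^{-\alpha_{il}t}|\Gamma U_{il}|^2+\mathbf 1_{\{i=1\}}\overline U_l\le\alpha_{il}U_{il}+\beta_{il}.\tag{9}$$
Put $w_{il}(t)=(1-t/T)^{1-i}e^{-\alpha_{il}t}$ and $1/q=\sum_{i,l}1/q_{il}$, and define
$$h(t,z,z')=c(t)+\sum_l\Big[\frac{U_{0l}(z)+U_{0l}(z')}{2q_{0l}Te^{\alpha_{0l}t}}+\frac{\overline U_l(z)+\overline U_l(z')}{2q_{1l}e^{\alpha_{1l}t}}\Big],$$
$$\Lambda=\int_0^Tc\,dt+\sum_{i,l}\frac{U_{il}(x)+U_{il}(y)+2\beta_{il}\int_0^Tw_{il}\,dt}{2q_{il}}.$$
We call a triple $(h,q,\Lambda)$ obtained in this way *admissible*.

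**Theorem 5** ([1, Theorems 2.24 and 2.30]). *Let $V\in C^2(O^2)$ be nonnegative. Put $a=\bar LV/V$ and $b=\bar\Gamma V/V$, with $0/0=0$ and $s/0=\infty$ for $s>0$. Let $(h,q,\Lambda)$ be admissible, and let $p,r\in(0,\infty]$ satisfy $\frac1p=\frac1r+\frac1q$.*

**(i)** *If $a+\frac{r-1}2|b|^2\le h$ on $[0,T]\times R$ and $\int_0^T|b(Z_t)|^2dt<\infty$ a.s., then*
$$\|V(Z_T)\|_p\le V(x,y)\,e^{\Lambda}.$$

**(ii)** *Let $(h_0,\rho,\Lambda_0)$ also be admissible, let $0<\theta<r\le\rho$, and put $\frac1\kappa=\frac1r-\frac1\rho$. If on $[0,T]\times R$*
$$\frac{\kappa-\theta}2|b|^2\le h_0,\qquad\max\Big\{0,\;a+\frac{\theta-1}2|b|^2\Big\}\le h,$$
*then*
$$\Big\|\sup_{t\le T}V(Z_t)\Big\|_p\le\Big(1-\frac\theta r\Big)^{-1/\theta}V(x,y)\,e^{\Lambda+\Lambda_0}.$$

We have interchanged the letters $p$ and $r$ of these two theorems to match Theorem 1. For (ii), [1] assumes only that the positive parts of the two functions $c$ are integrable. This is no more general, since $h(t,x,y)\ge0$ and $h_0(t,x,y)\ge0$ force both to be bounded below.

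*Proof.* Given an admissible triple, define $u_{il}$ from $w_{il},U_{il},\beta_{il}$ as in Section 2, and put
$$\psi_t=\int_t^Tc\,ds+\sum_{i,l}\frac{u_{il}(t,X_t^x)+u_{il}(t,X_t^y)}{2q_{il}}.$$
Then $\psi_0=\Lambda$. Also $\psi_T\ge0$, because $w_{0l}(T)=0$ and $U_{1l}\ge0$. The coefficients of $\psi$ have the integrability required in Lemma 2, since continuous functions are bounded along each path.

As $0\le w_{il}\le e^{-\alpha_{il}t}$, the calculations (7) and (8) hold with (9) in place of (2). They give $g+\frac q2|\gamma|^2\le-h(t,Z_t)$. Lemma 2 therefore yields the following statement, for every admissible triple and all $p,r$ with $\frac1p=\frac1r+\frac1q$.

> $(\ast)$ Let $Y\ge0$ be a process of the form in Lemma 2, with coefficients $a_t,b_t$. If $a_t+\frac{r-1}2|b_t|^2\le h(t,Z_t)$, then $\|Y_T\|_p\le Y_0e^\Lambda$.

A zero of $V$ is a minimum, so there $\bar\Gamma V=0$ and $\bar LV\ge0$. At zeros in $R$, the hypothesis of either (i) or (ii) forces $\bar LV=0$. Thus $Y=V(Z)$ satisfies $dY=Y(a\,dt+b\,dW)$, where from now on $a$ and $b$ are evaluated at $Z_t$. Part (i) is $(\ast)$ for this $Y$.

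For (ii) we use Doob's inequality as in [1, Proposition 2.27], but obtain all its inputs from Lemma 2. The first hypothesis gives $\int_0^T|b|^2dt<\infty$, since $\kappa>\theta$. Put
$$H_t=\int_0^th(s,Z_s)\,ds,\qquad N_t=\exp\Big(\int_0^tb\,dW-\frac\theta2\int_0^t|b|^2ds\Big).$$
Apply (6) with $\psi=-H$ and with $(\theta,\theta,\infty)$ in place of $(p,r,q)$. Since $h\ge0$, we get
$$\sup_{t\le T}Y_t\le Y_0\,e^{H_T}\sup_{t\le T}N_t.\tag{10}$$
The process $e^H$ has coefficients $h(t,Z_t)$ and $0$. So $(\ast)$, with $\infty$ in place of $r$, gives $\|e^{H_T}\|_q\le e^\Lambda$.

For a stopping time $\tau\le T$, the process $N_{t\wedge\tau}$ has coefficients $\frac{1-\theta}2|b|^2\mathbf 1_{\{t\le\tau\}}$ and $b\mathbf 1_{\{t\le\tau\}}$. Apply $(\ast)$ to it, with the triple $(h_0,\rho,\Lambda_0)$ and with $(r,\kappa)$ in place of $(p,r)$. The required inequality is $\frac{\kappa-\theta}2|b|^2\mathbf 1_{\{t\le\tau\}}\le h_0$, which holds by assumption. Hence $\|N_\tau\|_r\le e^{\Lambda_0}$.

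The power $N^\theta$ is a local martingale. Doob's inequality in $L^{r/\theta}$ has constant $(1-\theta/r)^{-1}$. Applying it along a localizing sequence and using monotone convergence gives
$$\Big\|\sup_{t\le T}N_t\Big\|_r\le(1-\theta/r)^{-1/\theta}e^{\Lambda_0}.$$
Hölder's inequality in (10) completes the proof. ∎
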